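# Reweighting diboson events to $p_T$ and jet-veto resummation at the same time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements with a jet veto, such as $W^+W^-$ production, need simulated events that describe both the diboson $p_T$ spectrum and the veto efficiency. Reweighting to the resummed spectrum is known numerically to give a good efficiency. We calculate its error. When the slope of the Sudakov exponent is below 2, the efficiency gains one logarithmic order, except for a clustering term that stays at its Monte Carlo value. Above 2 no order is gained. We then give closed-form weights that reproduce the resummed spectrum exactly, and the resummed efficiency exactly on a grid of veto scales. For an N$^n$LL generator with $n\ge1$ we prove that they are $1+O(\alpha_s^n)$, so they are positive and preserve its accuracy. Their largest deviation from $p_T$ reweighting is asymptotically the smallest possible. In particular, the NNLL double-differential distribution can be given both N$^3$LL projections.

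## 1 Introduction

Diboson production at the LHC has become a precision measurement. It tests the electroweak gauge structure and is a background to Higgs studies and to many searches. The $W^+W^-$ channel is especially demanding, because top-quark backgrounds are removed with a jet veto. The fiducial rate then contains large logarithms of the veto scale, and the shapes contain large logarithms of the diboson $p_T$.

The Run 1 excess in this channel prompted a resummation of each kind [1, 2], and CMS reweighted its Monte Carlo (MC) events to the resummed spectrum [3]. Jaiswal, Meade and Ramani compared the two approaches at NNLL [4]. They found numerically that $p_T$ reweighting reproduces the resummed efficiency within scale uncertainties. Their two-bin reweighting to the efficiency left the zero-jet $p_T$ shape as it was in the MC, so they recommended $p_T$ reweighting. Banfi et al. had seen similar agreement for Higgs production, while noting that NNLL accuracy does not carry over to the veto [5, 6].

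Both resummations have since advanced. The spectrum is known at N$^3$LL for dibosons [7] and at approximate N$^4$LL for Drell–Yan production [8]. The jet veto has recently reached N$^3$LL [9, 10]. The joint resummation of the two observables stands at NNLL [11, 12]. A $W^+W^-$ generator based on NNLL$'$ veto resummation exists, but claims only the shower's accuracy after showering [13]. To our knowledge, no joint prediction or event sample carries both N$^3$LL results.

Reweighting to several constraints is an old idea [14]. It has been studied for angularities [15] and developed into a maximum-entropy method with positive weights [16, 17]. That method guarantees the imposed moments, and Ref. [17] points out that a loss of logarithmic accuracy elsewhere cannot be rigorously excluded. The concern is serious here. The diboson and the leading jet have equal $p_T$ at first order, so moving one distribution while holding the other fixed could require very large weights.

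In this paper we replace the numerical comparison of Ref. [4] by a formula for the error of $p_T$ reweighting. We then remove the need to choose between the two resummations. We construct weights that impose both, prove that they cost no logarithmic accuracy, and show that their size is optimal.

Section 2 puts the two resummations in a common form and states our assumptions. Section 3 defines the weights, and Section 4 derives their accuracy. Section 5 discusses what remains open.

## 2 Jet-Veto and $p_T$ Resummation in a Common Form

Consider a colour singlet of mass $M$ and transverse momentum $q$, at fixed Born kinematics. Let $k$ be the transverse momentum of the leading jet. The efficiency $\epsilon(p)$ is the fraction of events with $k<p$, and $g(q)=\sigma^{-1}d\sigma/d\ln q$ is the spectrum. We write

$$a=\alpha_s(M),\qquad \ell_p=\ln(M/p),\qquad \lambda_p=a\ell_p,\qquad y=q/p .$$

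Logarithmic accuracy refers to $a\to0$ at fixed $\lambda$, with power corrections dropped. A prediction is N$^n$LL if its relative error is $O(a^n)$. A function of $\ell$ is *slowly varying of order $a^n$* if its $j$-th derivative is uniformly $O(a^{n+j})$ for each $j\ge0$. Positive constants $C,c$ are independent of $a$ and may change from line to line.

We compare a resummed target with a generator, whose quantities carry a subscript 0. We make three assumptions, the first two for both distributions.

**(A) Spectrum.** Its Fourier transform has the standard form [18]

$$W(b)=\exp\Big[-\int_0^M\frac{dk_t}{k_t}\,r(\ell_{k_t})\big(1-J_0(bk_t)\big)\Big],\qquad S(\ell)=\int_0^\ell r(\ell')\,d\ell' . \tag{2.1}$$

The rate $r\ge0$ equals $\hat r(a\ell)$ up to a slowly varying term of order $a$, where

$$\hat r(\lambda)=\frac{4C_i}{\pi}\frac{\lambda}{1-2\beta_0\lambda},\qquad \hat r(\lambda_*)=2\quad\text{at}\quad \lambda_*=a\ell_*=\frac{\pi}{2C_i+2\pi\beta_0}. \tag{2.2}$$

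Here $C_i=C_F$ or $C_A$, and $\beta_0=(11C_A-2n_f)/12\pi$. We switch the rate off smoothly at $\ell=0$ and freeze it smoothly between $\lambda_*$ and the Landau pole, keeping $\hat r$ non-decreasing. Any resummed form factor, including its hard function and parton densities, can be written as (2.1) order by order, by inverting Eq. (2.10) below.

**(B) Zero-jet bin.** Let $\vec D$ be the vector sum of independent, isotropic emissions with rate $r\,dk_t/k_t$ and $k_t<p$. Call its distribution $\mathcal P_p$. The distribution of $\vec q$ for events passing the veto is

$$e^{-S(\ell_p)}\,(\mathcal P_p+\mu_p),\qquad \int (y^c+y^{-c})\,|d\mu_p|=O(a). \tag{2.3}$$

This says that emissions are independent at NLL. We call $\chi(p)=\int d\mu_p$ the *clustering term*, so that

$$\epsilon(p)=e^{-S(\ell_p)}\,[1+\chi(p)]. \tag{2.4}$$

The factor $e^{-S}$ is fixed by $p_T$ resummation. This separation goes back to Ref. [6], and is used at three loops in Ref. [9].

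**(C) The generator is N$^n$LL.** The difference $\delta S=S-S_0$ is slowly varying of order $a^n$, and we write $\delta r=\delta S'$. For $n\ge1$ the same holds for $\chi-\chi_0$, and $\mu_p-\mu_{0,p}$ has total variation $O(a^n)$. The ratio $w=g/g_0$ is bounded.

We first need some properties of independent emissions.

**Lemma 1.** *Set $p=1$. Let the rate for $k_t<1$ lie between two positive constants and have a bounded derivative in $\ell$.*

*(i) We have $\langle|\vec D|^2\rangle\le C$, and ${\rm Prob}(|\vec D+\vec K|<\rho)\le C\rho^c$ for every $\vec K$. A shift by a vector of length $\rho$ changes the distribution of $\vec D$ by at most $C\rho^c$ in total variation.*

*(ii) Changing the rate, within this class, by at most $\eta(1+|\ln k_t|)$ changes this distribution and $\langle\ln|\vec D|\rangle$ by $O(\eta)$.*

*Proof.* The second moment is $\int_0^1 r\,k_t\,dk_t$. For the other bounds take $\rho<1/4$. The annulus $\sqrt\rho<k_t<1$ is empty with probability at most $\rho^{r_{\min}/2}$. If it is not empty, pick one of its emissions at random and fix all the others. The chosen emission has a density proportional to $r/k_t^2$ on the annulus. This density is at most $C/\rho$, and the modulus of its gradient, including the edges, integrates to at most $C/\sqrt\rho$. A disc of radius $\rho$ therefore has probability at most $C\rho$, and a shift by $\rho$ costs at most $C\sqrt\rho$.

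For (ii), interpolate linearly between the two rates with a parameter $\tau$. Differentiating the characteristic function gives

$$\partial_\tau\langle G(\vec D)\rangle=\int_0^1\frac{dk_t}{k_t}\frac{d\phi}{2\pi}\,\partial_\tau r\;\big\langle G(\vec D+\vec k_t)-G(\vec D)\big\rangle .$$

For $|G|\le1$ the bracket is $O(k_t^c)$ by (i). For $G=\ln|\vec D|$ its azimuthal average is $\langle\ln\max(1,k_t/|\vec D|)\rangle$, which is also $O(k_t^c)$ by (i). The integral is therefore $O(\eta)$. ∎

The NNLL joint resummation has the form (B). Equations (9)–(12) of Ref. [11] give the vetoed cross section in $b$ space as

$$\exp\Big\{\int_0^M\frac{dk_t}{k_t}\,r\,\big[J_0(bk_t)\Theta(p-k_t)-1\big]\Big\}\,\big(1+\mathcal F_{\rm clust}+\mathcal F_{\rm correl}\big). \tag{2.5}$$

The luminosity $\mathcal L$ evolves there with the same kernel and an anomalous dimension of order $a$. Up to $O(a^2)$ it is therefore absorbed by $S\to S-\ln\mathcal L$.

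The two corrections in (2.5) are integrals of $e^{i\vec b\cdot\vec K}$ over pairs of emissions with total momentum $\vec K$. A pair contributes only if $p$ lies between $K$ and the larger of its two momenta. Hence $K\le2p$, and the soft region is suppressed. The jet radius cuts off the collinear region, and the rapidity separation is limited by the jet radius or by the decay of the correlated matrix element. The pair integrals thus converge absolutely and are $O(\alpha_s^2\ell_p)=O(a)$. So $\mu_p$ is $\mathcal P_p$ convolved with a measure of this size, and Lemma 1(i) gives (2.3).

By Lemma 1(ii), the distribution of $\vec D/p$ differs by $O(a)$ from that of $\vec D_r$, the sum with the constant rate $r=r(\ell_p)$ and $k_t<1$. Its characteristic function is

$$\varphi_r(b)=\exp\Big[r\int_0^b\frac{dt}{t}\,\big(J_0(t)-1\big)\Big].$$

The hardest emission in $\vec D_r$ has ${\rm Prob}(k_1<y)=y^r$. Scaling it out gives $|\vec D_r|=k_1x$, with $x=|\hat n+\vec D_r'|$, where $\hat n$ is a unit vector and $\vec D_r'$ is an independent copy of $\vec D_r$. The density of $\ln|\vec D_r|$ is therefore

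$$f_r(y)=r\,y^r\,\big\langle x^{-r}\,\Theta(x-y)\big\rangle . \tag{2.6}$$

For $r<2$, Fourier transformation with a Gaussian regulator gives

$$\langle x^{-r}\rangle=\frac{2^{1-r}\Gamma(1-\frac r2)}{\Gamma(\frac r2)}\int_0^\infty db\,b^{r-1}J_0(b)\,\varphi_r(b)=e^{-\gamma_Er}\,\frac{\Gamma(1-\frac r2)}{\Gamma(1+\frac r2)}\equiv F(r). \tag{2.7}$$

We used $(b^r\varphi_r)'=r\,b^{r-1}J_0\varphi_r$ and $b^r\varphi_r\to b_0^r$, with $b_0=2e^{-\gamma_E}$. The function $F$, and the change of regime at its pole, are familiar from $p_T$ resummation [18, 19, 20].

From now on the veto scales have $\lambda_p\in I$, a closed interval of positive $\lambda$ that does not contain $\lambda_*$. Let $I'$ be a slightly larger interval of the same kind. By (2.3) and Lemma 1, only a fraction $O(e^{-c/a})$ of zero-jet events has $\lambda_q\notin I'$. Since all our weights are bounded, these events can be dropped from the estimates.

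**Lemma 2.** *Let $\lambda_q\in I'$ and $A(r)=rF(r)$. For $\lambda_q<\lambda_*$, with $r$ and $\delta r$ evaluated at $\ell_q$,*

$$g(q)=e^{-S(\ell_q)}\,[A(r)+O(a)],\qquad \ln w(q)=-\delta S(\ell_q)+\delta r\,\frac{A'(r)}{A(r)}+O(a^{n+2}). \tag{2.8}$$

*For $\lambda_q>\lambda_*$,*

$$g(q)=q^2\,[1+O(e^{-c/a})]\int_0^\infty b\,db\,W(b),\qquad \ln w(q)=-\delta S(\ell_*)+O(a^{n+1}). \tag{2.9}$$

*Proof.* Put $t=\ln(Mb/b_0)$ and $j(u)=J_0(b_0e^u)-\Theta(-u)$. The function $j$ decays exponentially at both ends and integrates to zero. Hence

$$\ln W=-S(t)+E(t),\qquad E(t)=\int du\,j(u)\,[r(t-u)-r(t)], \tag{2.10}$$

and $E$ is slowly varying of order $a$. For the interpolation $S_\tau=S_0+\tau\,\delta S$ we then have $\partial_\tau\ln W=-\delta S(t)$, up to a slowly varying term of order $a^{n+2}$.

Start from $g=q^2\int b\,db\,J_0(bq)W$. Use $z^2J_0(z)=z\partial_z(z\partial_z+2)J_2(z)$ and integrate by parts twice. With $u=t-\ell_q$,

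$$g(q)=\int du\,J_2(b_0e^u)\,\partial_u(\partial_u-2)\,W. \tag{2.11}$$

Let $\lambda_q<\lambda_*$. Then $r\le r_+<2$ for all $t\le\ell_q$, so

$$\big|e^{S(\ell_q)}W-e^{-ru}\big|\le Ca\,(1+u^2)\max(1,e^{-r_+u}).$$

The same bound holds for the first two derivatives. Since $|J_2(b_0e^u)|\le C\min(e^{2u},e^{-u/2})$, the remainder is integrable and contributes $O(a)$. The leading term is $r(r+2)\int du\,J_2(b_0e^u)e^{-ru}=A(r)$.

Differentiating (2.11) in $\tau$ multiplies $W$ by $-\delta S(\ell_q)-u\,\delta r+O(a^{n+2}(1+u^2))$. An extra factor $-u$ in the leading term turns $A$ into $A'$. Thus $\partial_\tau\ln g=-\delta S+\delta r\,A'/A+O(a^{n+2})$, and integrating over $\tau$ gives (2.8).

Now let $\lambda_q>\lambda_*$. The measure $b\,db\,W\propto dt\,e^{2t-S+E}$ has a single Laplace peak, located at $\ell_*+O(1)$ and of width $O(a^{-1/2})$. Near the peak $bq$ is exponentially small, and the rest of the range is exponentially suppressed. This gives the first formula in (2.9). In this measure $\langle t-\ell_*\rangle=O(1)$ and $\langle(t-\ell_*)^2\rangle=O(1/a)$. Expanding $\delta S$ about $\ell_*$ gives $\langle\partial_\tau\ln W\rangle=-\delta S(\ell_*)+O(a^{n+1})$, and the second formula follows. ∎

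## 3 Reweighting MC Events to Both Resummations

The identities in this section hold for any positively weighted sample and do not use (A)–(C).

The $p_T$ reweighting of Refs. [1, 4] gives each event the weight $w(q)$. We label the resulting sample by a subscript 1. Let $\epsilon_1(p|q)$ be its efficiency at fixed $q$, and let

$$\Delta(p)=\epsilon(p)-\epsilon_1(p)$$

be the amount by which it misses the target. Every other weight that reproduces the spectrum has the form $w(q)\,v$, where $v$ averages to one at fixed $q$.

**How large must $v$ be?** At fixed $q$, the weight added to passing events must be taken from failing ones. So $v$ changes $\epsilon_1(p|q)$ by at most $\sup|v-1|$ times

$$m(p|q)=\min\{\epsilon_1(p|q),\,1-\epsilon_1(p|q)\}.$$

Any $v$ that also reproduces $\epsilon(p)$ must therefore satisfy

$$\sup|v-1|\ \ge\ |\theta(p)|,\qquad \theta(p)=\frac{\Delta(p)}{\mathcal M(p)},\qquad \mathcal M(p)=\int d\ln q\;g(q)\,m(p|q). \tag{3.1}$$

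The quantity $\mathcal M$ is the Bayes error: the fraction of events misclassified by the best guess of the veto decision from $q$ alone. It vanishes when $q=k$.

Our weight $v$ is the product of two factors. The first removes most of $\Delta$ at the least possible cost, and the second makes the match exact. Fix veto scales $p_1<\dots<p_N$.

**Median step.** At each $q$, let $s=+1$ for the half of the events with smaller $k$ and $s=-1$ for the other half, breaking ties at random. Let $\bar q$ be the point of $[p_1,p_N]$ nearest to $q$. Apply the weight

$$v^{\rm med}=1+\theta(\bar q)\,s. \tag{3.2}$$

It averages to one at fixed $q$. The average of $s\,\Theta(p-k)$ is $\epsilon_1(p|q)$ if $p$ is below the median and $1-\epsilon_1(p|q)$ if it is above. The mismatch left after this step is therefore

$$\Delta_2(p)=\int d\ln q\;g(q)\,m(p|q)\,\big[\theta(p)-\theta(\bar q)\big]. \tag{3.3}$$

**Transfer step.** The veto scales divide $k$ into bins $j=0,\dots,N$, with $p_j$ separating bin $j-1$ from bin $j$. Let $P_j(q)$ be the fraction of the current sample in bin $j$ at fixed $q$. For $1\le j\le N$ define

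$$o_j(q)=\min\{P_{j-1}(q),P_j(q)\},\qquad t_j=\frac{\Delta_2(p_j)}{\int d\ln q\;g(q)\,o_j(q)}, \tag{3.4}$$

and set $t_0=t_{N+1}=0$. Events in bin $j$ receive the weight

$$v^{\rm tr}_j(q)=1+\frac{t_{j+1}\,o_{j+1}(q)-t_j\,o_j(q)}{P_j(q)} . \tag{3.5}$$

The sums over bins telescope:

$$\sum_{i=0}^NP_iv_i^{\rm tr}=1,\qquad \sum_{i<j}P_iv_i^{\rm tr}=\sum_{i<j}P_i+t_jo_j .$$

The first identity says that the spectrum is unchanged. Integrating the second over $q$ shows that the efficiency at $p_j$ increases by exactly $\Delta_2(p_j)$. Provided the denominators in (3.1) and (3.4) are non-zero, the spectrum and all $N$ efficiencies now equal their targets. Moreover,

$$|v_j^{\rm tr}-1|\le|t_j|+|t_{j+1}|. \tag{3.6}$$

No iteration is needed. The inputs are the two resummed curves and the joint distribution of $q$ and $k$ in the MC. For a single veto scale, $\Delta_2(p_1)=0$, and the median step alone is exact and saturates (3.1). It remains to show that the weights are small.

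## 4 Results and Comparison

We begin with $p_T$ reweighting alone.

**Theorem 1.** *Assume (A)–(C) with $n\ge0$, and let $\lambda_p\in I$. For $\lambda_p<\lambda_*$, with $r$ and $\delta r$ evaluated at $\ell_p$,*

$$\epsilon_1(p)-\epsilon(p)=e^{-S(\ell_p)}\big[\chi_0(p)-\chi(p)+\delta r\,h(r)+O(a^{n+2})\big], \tag{4.1}$$

$$h(r)=\frac{F'(r)}{F(r)}+\langle\ln x\rangle=\sum_{j\ge1}\zeta_{2j+1}\Big(\frac r2\Big)^{2j}+\int_0^\infty\frac{db}{b}\,J_0(b)\,[1-\varphi_r(b)] . \tag{4.2}$$

*For $\lambda_p>\lambda_*$,*

$$\frac{\epsilon_1(p)}{\epsilon(p)}=\frac{1+\chi_0(p)}{1+\chi(p)}\,\exp\big[\delta S(\ell_p)-\delta S(\ell_*)+O(a^{n+1})\big]. \tag{4.3}$$

*Proof.* By (B),

$$\epsilon_1(p)=e^{-S_0(\ell_p)}\int w(q)\,(d\mathcal P_{0,p}+d\mu_{0,p}).$$

For $\lambda_p<\lambda_*$, expand (2.8) using $\ell_q=\ell_p-\ln y$:

$$w(q)=e^{-\delta S(\ell_p)}\Big\{1+\delta r\Big[\ln y+\frac1r+\frac{F'}{F}\Big]+O\big(a^{n+2}(1+\ln^2y)\big)\Big\}.$$

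The prefactor turns $e^{-S_0}$ into $e^{-S}$. The first term in braces integrates to $1+\chi_0$. In the second, $\mu_{0,p}$ contributes $O(a\,\delta r)=O(a^{n+2})$. By Lemma 1(ii), the average of $\ln y$ over $\mathcal P_{0,p}$ is

$$\langle\ln k_1\rangle+\langle\ln x\rangle+O(a)=-\frac1r+\langle\ln x\rangle+O(a).$$

The terms $1/r$ cancel, and subtracting (2.4) gives (4.1). The second form of $h$ follows from the series for $\ln\Gamma$ and from $\ln x=\int_0^\infty (db/b)\,[J_0(b)-J_0(bx)]$.

For $\lambda_p>\lambda_*$, Eq. (2.9) shows that $w$ is constant to the required accuracy, which gives (4.3). ∎

Below $\lambda_*$ the generator's error $\delta S=O(a^n)$ has been replaced by $\delta r\,h=O(a^{n+1})$. An LL generator satisfying (B) thus becomes NLL for the efficiency. For $n\ge1$, an N$^n$LL generator becomes N$^{n+1}$LL if and only if its clustering term is already correct at order $a^n$.

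Above $\lambda_*$, small $q$ arises mainly from cancellations between harder emissions. The weight then measures $S$ only at $\ell_*$, and the error remains of order $a^n$ even when $\chi_0=\chi$.

The weights of Section 3 remove both limitations. Their size is governed by

$$\kappa(r)=\min_{y_0>0}\big\langle\,|1-(y_0/x)^r|\,\big\rangle\quad(r<2),\qquad \kappa(r)=1\quad(r>2). \tag{4.4}$$

This is positive, because $x$ is not constant.

**Theorem 2.** *Assume (A)–(C) with $n\ge1$. Let $p_1<\dots<p_N$ have a fixed spacing in $\ln p$, with all $\lambda_{p_j}\in I$, so that $N$ may grow like $1/a$. For small enough $a$, the weight $w\,v$ with $v=v^{\rm med}v^{\rm tr}$ is positive and has the following properties.*

1. *It reproduces $g(q)$ and every $\epsilon(p_j)$ exactly. Between the grid points the efficiency has relative error $O(a^{n+1})$.*
2. *It equals $1+O(a^n)$ for every event with $\lambda_q\in I'$. Any cross section dominated by such events therefore keeps its N$^n$LL accuracy.*
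3. *It satisfies $\sup|v-1|=\max_j|\theta(p_j)|+O(a^{n+1})$. No weight with property 1 has $\sup|v-1|$ below $\max_j|\theta(p_j)|$.*

*The required size is*

$$\theta(p)=\frac{\chi(p)-\chi_0(p)+\Theta(\lambda_p-\lambda_*)\,[\delta S(\ell_*)-\delta S(\ell_p)]}{\kappa(r(\ell_p))}+O(a^{n+1}). \tag{4.5}$$

*Proof.* Let $f(y)$ and $\gamma(y)$ be the zero-jet and inclusive densities of sample 1 in $\ln y$, both divided by $e^{-S(\ell_p)}$. By (B) and the two lemmas,

$$\int d\ln y\,|f-f_r|=O(a),\qquad \int d\ln y\;f\,(1+\ln^2y)\le C. \tag{4.6}$$

*Step 1: the Bayes error.* We claim that

$$\mathcal M(p)=e^{-S(\ell_p)}\,[\kappa(r)+O(a)]. \tag{4.7}$$

By definition, $e^{S}\mathcal M=\int d\ln y\,\Psi(f,\gamma)$ with $\Psi(f,\gamma)=\min(2f,\gamma)-f$. This function obeys $|\Psi|\le f$ and

$$|\Psi(f,\gamma)-\Psi(\tilde f,\gamma)|\le|f-\tilde f|,\qquad |\Psi(f,\gamma)-\Psi(f,\tilde\gamma)|\le2f\,|\ln(\gamma/\tilde\gamma)| . \tag{4.8}$$

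For $r<2$, Eq. (2.8) gives $\ln(\gamma/\gamma_r)=O(a(1+\ln^2y))$, where $\gamma_r=rF(r)y^r$. By (4.6) and (4.8) we may replace $(f,\gamma)$ by $(f_r,\gamma_r)$ at a cost $O(a)$. By (2.6) and (2.7), $f_r/\gamma_r$ decreases from 1 to 0 as $y$ grows. The best guess is thus a cut at some $y_0$, and

$$\int d\ln y\,\Psi(f_r,\gamma_r)=\min_{y_0}\Big[\int_{y<y_0}(\gamma_r-f_r)+\int_{y>y_0}f_r\Big]=\min_{y_0}\big\langle 1+(y_0/x)^r-2\min\{1,(y_0/x)^r\}\big\rangle .$$

This is (4.4). Lemma 1(ii) and (4.8) also show that $\kappa$ is Lipschitz in $r$ over the range considered.

For $r>2$, $\varphi_r$ is integrable in two dimensions, so $f_r\le Cy^2$. The function $2\ell-S(\ell)$ is larger at $\ell_*$ than at $\ell_p$ by at least $c/a$, so (2.9) gives $\gamma\ge y^2e^{c/a}$. Hence $\Psi(f_r,\gamma)=f_r$, whose integral is 1. This proves (4.7).

*Step 2: the median weight.* Theorem 1 and (4.7) give (4.5). By (C) and the Lipschitz property of $\kappa$, it follows that $\theta=O(a^n)$ and

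$$|\theta(p)-\theta(\bar q)|\le Ca^{n+1}(1+|\ln y|)\qquad\text{for } p_1\le p\le p_N .$$

Insert this in (3.3), and use $g\,m\le e^{-S}f$ together with (4.6). The result is

$$\Delta_2(p)=e^{-S(\ell_p)}\,O(a^{n+1}). \tag{4.9}$$

*Step 3: the transfer weight.* Consider the two bins adjacent to $p_j$. If one is the first or last bin, keep only an adjacent piece with the width of the grid spacing, which can only reduce $o_j$. The spectrum of a bin $p'<k<p''$ is the difference of two zero-jet spectra. By (4.6) and (2.6), in units of $e^{-S(\ell_{p_j})}$ and with $y=q/p_j$, it equals

$$r\,y^r\,\big\langle x^{-r}\,\Theta(p'<q/x<p'')\big\rangle$$

up to $O(a)$ in total variation. This is positive for every $y$, because $x$ has support on all of $(0,\infty)$.

The integral of the smaller of the two bin spectra is therefore positive. It is continuous in $r$ by Lemma 1(ii), so it is bounded below on the compact range of $r$ that occurs. The median step changes it only by a factor $1+O(a^n)$. Thus

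$$\int d\ln q\;g\,o_j\ge c\,e^{-S(\ell_{p_j})}$$

uniformly in $j$. With (4.9) and (3.6), this gives $v^{\rm tr}=1+O(a^{n+1})$.

*Conclusion.* Both factors of $v$ are positive for small $a$. Property 1 follows from Section 3, Eq. (4.9) and the bound on $v^{\rm tr}$. Property 2 follows because Lemma 2 gives $w=1+O(a^n)$. Property 3 follows from (3.1), (3.2) and the bound on the variation of $\theta$ in Step 2. ∎

The weights use only the spectrum and the efficiency of the target, and these may be known to any order. We can therefore take the N$^3$LL results of Refs. [7, 9, 10] as targets, or a higher-order spectrum where one exists.

An NLL generator then reproduces both, with weights $1+O(\alpha_s)$. We can also start from the NNLL joint distribution of Refs. [11, 12], provided it is positive, or from events that follow it. Then $n=2$ and the weights are $1+O(\alpha_s^2)$. The result has both N$^3$LL projections and is still NNLL in the two variables jointly. Table 1 compares the methods.

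| Method | Spectrum | Efficiency | Joint distribution |
|---|---|---|---|
| $p_T$ reweighting of an NLL generator [4] | target | NLL in general | NLL |
| Two-bin veto reweighting of an NLL generator [4] | NLL | target at one scale | NLL |
| Joint resummation [11, 12] | NNLL | NNLL | NNLL |
| This work, from an NLL generator | N$^3$LL or higher | N$^3$LL on the grid, NNLL between | NLL |
| This work, from the joint resummation | N$^3$LL or higher | N$^3$LL | NNLL |

*Table 1: Logarithmic accuracy under assumptions (A)–(C).*

### 4.1 Jet Radius and the Size of the Effects

For $W^+W^-$ production $r$ is small, and the two universal functions simplify to

$$h(r)=\frac{7\zeta_3}{24}\,r^2+O(r^3),\qquad \kappa(r)=\frac{7\pi^2}{108}\,r^2+O(r^3). \tag{4.10}$$

To first order in $r$ there is one emission in $\vec D_r'$, so $x=|1+ze^{i\phi}|$ with measure $r\,(dz/z)(d\phi/2\pi)$ and $z<1$. This gives $\langle\ln^2x\rangle=\zeta_3r/4+O(r^2)$. Expanding $\langle x^{-r}\rangle=F(r)=1+\zeta_3r^3/12+O(r^5)$ then gives $\langle\ln x\rangle=\zeta_3r^2/24+O(r^3)$. Adding $F'/F=\zeta_3r^2/4+O(r^4)$ yields $h$.

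For $\kappa$, let $U(z)$ be the azimuthal average of $\ln\max(1,|1+ze^{i\phi}|)$. By the mean-value property of the logarithm, it is also the average of $\ln\max(z,|1+e^{i\phi}|)$. Hence $zU'=\beta/\pi$, where $z=2\sin(\beta/2)$. The azimuthal average of $\ln x$ vanishes, so integration by parts and a standard log-sine integral [21] give

$$\langle|\ln x|\rangle=2r\int_0^1\frac{dz}{z}\,U=\frac r\pi\int_0^{\pi/3}d\beta\,\ln^2\Big(2\sin\frac\beta2\Big)=\frac{7\pi^2}{108}\,r,$$

up to $O(r^2)$. Multiplying by $r$ gives the average in (4.4) at $y_0=1$. That average is convex in $y_0^r$ and at least $|1-y_0^rF|$, so its minimum has $y_0^r=1+O(r^2)$. Its slope at $y_0^r=1$ is $O(r)$, because ${\rm Prob}(x<1)=1/2+O(r)$. Minimising therefore changes it only by $O(r^3)$.

The jet radius $R$ enters (4.1) only through the clustering terms. At NNLL [6],

$$\chi=\frac{4\alpha_s^2(p)\,C_i\,\ell_p}{\pi^2}\,\big[f^{\rm clust}(R)+f^{\rm correl}(R)\big],$$

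where $f^{\rm clust}=C_i(-\pi^2R^2/12+R^4/16)$ and $f^{\rm correl}\simeq3.73\ln(1/R)+1.75+O(R^2)$ for $n_f=5$.

As a rough illustration, keep only the leading terms and take $M=2m_W$, $p=25$ GeV, $R=0.4$ and $\alpha_s(p)\simeq0.147$. Then $r\simeq0.46$, $h\simeq0.08$ and $\kappa\simeq0.14$. The small $h$ shows that $p_T$ reweighting transfers the Sudakov exponent very well. The correlated part of $\chi$, however, is about $0.1$, and it is left entirely to the shower. This suggests that the agreement seen in Ref. [4] also tests the shower's secondary branchings. By (3.1), correcting a 1% mismatch in the efficiency takes weights of about $1\pm0.07$.

The scale $Me^{-\ell_*}$ is about 2 GeV for $q\bar q\to W^+W^-$, so realistic vetoes lie in the regime of (4.1). For gluon fusion at $M=1$ TeV the same leading-logarithmic estimate gives about 25 GeV, close to the usual veto scales.

Some dipole recoil schemes spoil the independence of emissions at NLL [22], and we have not checked (B) for any particular program. If $\mu_{0,p}$ is $O(1)$, the proof of (4.1) still applies, with error $O(a^{n+1})$. The identities of Section 3 hold regardless, and (3.2) and (3.6) allow positivity to be checked on the sample. The targets are perturbative, so the weights should be computed before hadronization and multi-parton interactions.

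## 5 Discussion

We have determined when $p_T$ reweighting predicts a jet-vetoed cross section. It corrects the Sudakov exponent as long as the slope of that exponent is below 2, and it leaves the clustering term unchanged. Its accuracy for the efficiency is therefore limited by the generator, however accurate the input spectrum is. The weights of Section 3 remove this limit and let one positive sample carry the best available prediction for each observable.

Several limitations remain. We have not obtained the joint distribution at N$^3$LL, which requires the next order of $\mu_p$ as a function of $q/p$ and not only its integral. The theorems are asymptotic and rest on (A)–(C). They omit power corrections, coherence-violating effects and a neighbourhood of $\lambda_*$. At LHC veto scales $\ell_p\simeq2$, so the numbers in Section 4.1 are only indicative, and we report no simulation.

The natural next step is to apply the weights to $W^+W^-$ and $H\to W^+W^-$ samples, with targets matched to fixed order. The measured $\theta(p)$ would be informative in itself. Below $\lambda_*$, Eq. (4.5) shows that it isolates the generator's error in the clustering term, which the inclusive $p_T$ spectrum cannot reveal.
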